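\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}

\title{Convergence rate of Birkhoff averages for toral quasi-periodic rotations: a short proof by positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Tu, Zhang and Zhu on the convergence rate of Birkhoff averages of Besov observables along Diophantine linear flows. One argument covers all $1\le p,q\le\infty$, including the critical and endpoint cases, and it neither counts nor sums small divisors. It rests on two facts: the Birkhoff integral of a nonnegative function is monotone in time, and the de la Vall\'ee Poussin kernel is a difference of two squares. The same argument gives the discrete analogue, and a better exponent in part of the subcritical range.
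\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$ and a frequency $\omega\in\R^n$, and equip $\T^n=\R^n/\Z^n$ with Lebesgue measure and the linear flow $x\mapsto x+t\omega$. For a continuous observable $f$ and a time $T>0$, the Birkhoff average differs from the spatial average by
\begin{equation}\label{eq:E}
 E_Tf(x):=\frac1T\int_0^T f(x+t\omega)\,dt-\int_{\T^n}f(y)\,dy .
\end{equation}
If $\omega$ is non-resonant, then $E_Tf\to0$ uniformly. The speed depends on the arithmetic of $\omega$ and on the regularity of $f$. Tu, Zhang and Zhu \cite[Theorem 1.1]{TZZ} estimated it for Diophantine frequencies and observables in $B^s_{p,q}(\T^n)$. They applied their estimate to the homogenization of Hamilton--Jacobi equations and to the stability of invariant measures.

The goal of this paper is a simpler proof of that theorem over its whole range of parameters. The proof needs only the basic properties of Fourier series and transforms, together with H\"older's inequality.

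\subsection{Literature}

The model result is the Denjoy--Koksma inequality for circle rotations \cite[Chapter VI]{Herman}. Rates for H\"older observables in higher dimensions were obtained in \cite{KLM}. For related work on Kronecker sequences, see \cite{CGM,BG}.

\subsubsection{Sums of small divisors}
The proof in \cite{TZZ} expands each Littlewood--Paley block of $f$ in a Fourier series and takes absolute values. This leads to sums of $|k\cdot\omega|^{-p}$ over dyadic shells, and to three cases \cite[Lemmas 3.1 and 3.2]{TZZ}. For $1<p\le2$, the Hausdorff--Young inequality is combined with the spacing of the numbers $k\cdot\omega$, an argument going back to R\"ussmann \cite{Russmann}. The case $p>2$ is reduced to $p=2$. At $p=1$ the spacing argument loses a logarithm, and the stated rates are recovered from Fregoli's theorem on sums of reciprocals of fractional parts \cite{Fregoli}.

We keep the dyadic decomposition of \cite{TZZ} and its balancing of low and high frequencies. The three cases and their arithmetic inputs are replaced by one estimate in terms of the $L^1$ norm, which implies the estimate for every $p$.

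\subsubsection{Functions with a spectral gap}
Bohr \cite{Bohr} bounded a function whose spectrum avoids a neighborhood of the origin in terms of its derivative. H\"ormander \cite{Hormander} extended this to one-sided bounds on the derivative. Lemma \ref{lem:positive} below is an inequality of this classical kind, and we claim no novelty for it. It also follows, with a better constant, from Selberg's majorant and minorant of an interval \cite{Vaaler}.

We prove it directly, by integrating against a band-limited function that has the sign of $t$. This device appears in Debruyne's work on one-sided Tauberian theorems \cite{Debruyne1,Debruyne2}, and it is closely related to the monotone majorants of Carneiro and Littmann \cite{CL}. Our contribution is the observation that the one-sided inequality, applied to two squares, yields the whole Besov theorem.

\subsection{Setting and preliminary}

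For $\sigma,C_\omega>0$, we write $\omega\in\cD(\sigma,C_\omega,n)$ if
\begin{equation}\label{eq:dio}
 |k\cdot\omega|\ge C_\omega|k|^{-\sigma}\qquad\text{for all }k\in\Z^n\setminus\{0\},
\end{equation}
where $|k|$ is the Euclidean norm. We abbreviate $\|\cdot\|_p=\|\cdot\|_{L^p(\T^n)}$ and write $p',q'$ for the conjugate exponents. Fourier coefficients and transforms are taken with the kernel $e^{-2\pi ik\cdot x}$. The \emph{spectrum} of $g$ is the set $\{k:\widehat g(k)\ne0\}$, and $\cP_R$ is the space of trigonometric polynomials with spectrum in $\{|k|_\infty\le R\}$.

Besov spaces are normalized as in \cite{TZZ}. Fix a smooth nonincreasing function $\chi$ on $[0,\infty)$ that equals $1$ exactly on $[0,\frac34]$ and vanishes on $[\frac43,\infty)$. Put $\varphi_{-1}(k)=\chi(|k|)$ and $\varphi_j(k)=\chi(2^{-j-1}|k|)-\chi(2^{-j}|k|)$ for $j\ge0$. Define
\[
 \widehat{\Delta_jf}=\varphi_j\widehat f,\qquad
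 \|f\|_{B^s_{p,q}}=\Big\|\big(2^{js}\|\Delta_jf\|_p\big)_{j\ge-1}\Big\|_{\ell^q}.
\]
Then $\sum_j\varphi_j=1$ and $\Delta_jf\in\cP_{2^{j+2}}$. Under the hypotheses below, $f$ has a continuous representative (see Subsection \ref{sub:embed}), and \eqref{eq:E} refers to that representative.

\subsection{Main results}

Replacing $(\omega,T)$ by $(\lambda\omega,T/\lambda)$ does not change \eqref{eq:E}. We therefore state the estimates in terms of the invariant quantity
\[
 \tau:=C_\omega T .
\]

\begin{thm}[Besov space; {\cite[Theorem 1.1]{TZZ}}]\label{thm:main}
Let $\omega\in\cD(\sigma,C_\omega,n)$, $1\le p,q\le\infty$ and $f\in B^s_{p,q}(\T^n)$. There is $C=C(\sigma,s,p,q,n)$ such that, for all $T>0$,
\begin{equation}\label{eq:main}
 \|E_Tf\|_\infty\le C\|f\|_{B^s_{p,q}}
 \begin{cases}
  \tau^{-\frac{s-n/p}{\sigma-n/p}}, & \frac np<s<\sigma,\\[1mm]
  \tau^{-1}\big(\log(2+\tau)\big)^{1-1/q}, & \frac np<s=\sigma,\\[1mm]
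  \tau^{-1}, & s>\max\{\sigma,\frac np\}.
 \end{cases}
\end{equation}
If $q=1$, the last bound holds for all $s\ge\max\{\sigma,\frac np\}$.
\end{thm}

The choice $p=q=\infty$ gives the rates for H\"older observables in \cite[Corollary 1.2]{TZZ}.

\begin{rmk}
In \cite{TZZ} the bounds are written as $C/C_\omega$ times the corresponding function of $T$, with $\log T$ as the logarithm. The last line of \eqref{eq:main} and the endpoint bound already have this form. The first two lines imply it when $T\ge2$ and $C_\omega\le1$, because then $\tau^{-\theta}\le C_\omega^{-1}T^{-\theta}$ for $0<\theta\le1$, and $\log(2+\tau)\le2\log T$. One can always decrease $C_\omega$ in \eqref{eq:dio} to arrange $C_\omega\le1$.

Some such normalization has to be understood in \cite{TZZ}. Indeed, $\log T$ vanishes at $T=1$. Also, if $C_\omega$ were unrestricted, then replacing $\omega$ by $\lambda\omega$ and letting $\lambda\to\infty$ at $T=2$ would give the rate $T^{-1}$ in every case, contrary to \cite[Theorem 1.3]{TZZ}.
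\end{rmk}

The proof has two by-products. The first improves the subcritical exponent, since $\frac s\sigma>\frac{s-n/p}{\sigma-n/p}$ whenever $p<\infty$ and $\frac np<s<\sigma$.

\begin{cor}[A better exponent]\label{cor:better}
In Theorem \ref{thm:main}, if $\max\{n,\sigma\}/p<s<\sigma$, then
\[
 \|E_Tf\|_\infty\le C\|f\|_{B^s_{p,q}}\,\tau^{-s/\sigma}.
\]
\end{cor}

The second is the estimate for rotations; compare \cite[Section 3.3]{TZZ}.

\begin{cor}[Discrete analogue]\label{cor:discrete}
Let $n\ge1$ and $\gamma,\sigma>0$. Suppose that $\operatorname{dist}(k\cdot\omega,\Z)\ge\gamma|k|^{-\sigma}$ for all $k\in\Z^n\setminus\{0\}$. Then Theorem \ref{thm:main} and Corollary \ref{cor:better} hold for every integer $N\ge1$, with $\tau=\gamma N$ and with $E_Tf$ replaced by
\[
 \widetilde E_Nf(x):=\frac1N\sum_{\ell=0}^{N-1}f(x+\ell\omega)-\int_{\T^n}f(y)\,dy .
\]
\end{cor}

\subsection*{Organization of the Paper}
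Section \ref{sec:prelim} introduces two auxiliary functions. Theorem \ref{thm:main} is proved in Subsection \ref{sub:main}. Subsections \ref{sub:better} and \ref{sub:discrete} prove the corollaries and are not needed for the theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Two auxiliary functions}

Fix a Schwartz function $\psi\ge0$ on $\R$ with
\[
 \operatorname{supp}\widehat\psi\subset(-1,1),\qquad \int_\R t\psi(t)\,dt=1,
 \qquad\text{and put}\quad c_0:=\int_\R t^2\psi(t)\,dt .
\]
To obtain one, take $|\widehat\eta|^2$ with $0\ne\eta\in C_c^\infty((-\frac12,\frac12))$, translate it until its first moment is positive, and multiply by a constant. The Fourier transform of $t\psi(t)$ is a multiple of the derivative of $\widehat\psi$, so
\begin{equation}\label{eq:kill}
 \int_\R t\psi(t)\,e^{2\pi i\lambda t}\,dt=0\qquad\text{for }|\lambda|\ge1 .
\end{equation}

The second function is the de la Vall\'ee Poussin kernel.

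\begin{lem}\label{lem:kernel}
For every integer $R\ge1$ there are nonnegative $Q_+,Q_-\in\cP_{4R}$ with $\int_{\T^n}(Q_++Q_-)\le2^n$ such that $V:=Q_+-Q_-$ satisfies $\|V\|_\infty\le(5R)^n$ and $V*P=P$ for all $P\in\cP_R$.
\end{lem}

\begin{proof}
Let $D_R(x)=\sum_{|k|_\infty\le R}e^{2\pi ik\cdot x}$, which is real, and let $M=(2R+1)^n$. Set
\[
 Q_\pm=\frac{(D_{2R}\pm D_R)^2}{4M},\qquad\text{so that}\qquad V=\frac{D_RD_{2R}}{M}.
\]
By Parseval's identity, $\int(Q_++Q_-)=\big((4R+1)^n+M\big)/(2M)\le2^n$. Also $\|V\|_\infty\le(4R+1)^n$. If $|k|_\infty\le R$, then $|k-l|_\infty\le2R$ for each of the $M$ frequencies $l$ of $D_R$. Hence $\widehat V(k)=1$.
\end{proof}

\subsection{An embedding result}\label{sub:embed}

Lemma \ref{lem:kernel} gives $\|V\|_1\le2^n$. Since $\|g\|_{p'}\le\|g\|_1^{1-1/p}\|g\|_\infty^{1/p}$ for any $g$, we recover Bernstein's inequality
\begin{equation}\label{eq:bernstein}
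 \|P\|_\infty\le\|V\|_{p'}\|P\|_p\le 10^nR^{n/p}\|P\|_p,\qquad P\in\cP_R .
\end{equation}
Consequently, let $f\in B^s_{p,q}$ with $s>n/p$, or with $s=n/p$ and $q=1$. Then $\sum_j\|\Delta_jf\|_\infty<\infty$, and $\sum_j\Delta_jf$ converges uniformly to the continuous representative of $f$.

\section{Rate of convergence of the Birkhoff average}

\subsection{Proof of Theorem \ref{thm:main}: Rate of convergence for Besov space}\label{sub:main}

We begin with nonnegative polynomials. For these, only the smallest divisor matters, however many frequencies are present.

\begin{lem}\label{lem:positive}
Let $\delta>0$, and let $Q\ge0$ be a trigonometric polynomial such that $|k\cdot\omega|\ge\delta$ for every nonzero $k$ in its spectrum. Then
\[
 \|E_TQ\|_\infty\le\frac{2c_0}{\delta T}\int_{\T^n}Q .
\]
\end{lem}

\begin{proof}
Put $m=\int Q$ and $u(x)=\sum_{k\ne0}\frac{\widehat Q(k)}{2\pi ik\cdot\omega}e^{2\pi ik\cdot x}$, the sum being over the spectrum of $Q$. The function $u$ is real. For fixed $x$ and all $t\in\R$,
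\[
 G(t):=\int_0^tQ(x+r\omega)\,dr=mt+u(x+t\omega)-u(x).
\]
Let $h=\pm1/\delta$. All frequencies of $t\mapsto u(x+ht\omega)$ have modulus at least $1$, so \eqref{eq:kill} gives
\[
 \int_\R t\psi(t)\,G(ht)\,dt=c_0mh-u(x).
\]
Since $Q\ge0$, the integrand is nonnegative when $h>0$ and nonpositive when $h<0$. The two choices of $h$ therefore give $|u(x)|\le c_0m/\delta$. Finally, $E_TQ(x)=\big(u(x+T\omega)-u(x)\big)/T$.
\end{proof}

\begin{lem}\label{lem:block}
Let $\omega\in\cD(\sigma,C_\omega,n)$. For every integer $R\ge1$, every $P\in\cP_R$ and $1\le p\le\infty$,
\[
 \|E_TP\|_\infty\le C(n,\sigma)\min\big\{R^\sigma/\tau,\ R^{n/p}\big\}\,\|P\|_p .
\]
\end{lem}

\begin{proof}
By \eqref{eq:dio}, Lemma \ref{lem:positive} applies to the polynomials $Q_\pm$ of Lemma \ref{lem:kernel} with $\delta=C_\omega(4\sqrt n\,R)^{-\sigma}$. Thus
\begin{equation}\label{eq:EV}
 \|E_TV\|_\infty\le\|E_TQ_+\|_\infty+\|E_TQ_-\|_\infty\le 2^{n+1}c_0\,(4\sqrt n\,R)^\sigma/\tau .
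\end{equation}
Since $E_TP=E_T(V*P)=(E_TV)*P$ and $\|P\|_1\le\|P\|_p$, the first bound follows. The second follows from $\|E_TP\|_\infty\le2\|P\|_\infty$ and \eqref{eq:bernstein}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $a=\sigma-s$ and $b=s-n/p$. The series $f=\sum_j\Delta_jf$ converges uniformly. Apply Lemma \ref{lem:block} to each block with $R=2^{j+2}$, and then use H\"older's inequality:
\begin{equation}\label{eq:sum}
 \|E_Tf\|_\infty\le C\sum_{j\ge-1}w_j\,2^{js}\|\Delta_jf\|_p\le C\|w\|_{\ell^{q'}}\|f\|_{B^s_{p,q}},
 \qquad w_j:=\min\{\tau^{-1}2^{ja},\,2^{-jb}\}.
\end{equation}

If $a<0$, or if $a=0$ and $q=1$, then $(2^{ja})_{j\ge-1}\in\ell^{q'}$, so $\|w\|_{\ell^{q'}}\le C\tau^{-1}$. This proves the last line of \eqref{eq:main} and the endpoint statement.

It remains to treat $a\ge0$, $b>0$. Define $J\in\R$ by $2^{J(a+b)}=\tau$. Then
\[
 w_j=\tau^{-\frac b{a+b}}\min\big\{2^{a(j-J)},\,2^{-b(j-J)}\big\}.
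\]
If $a>0$, summing two geometric series gives $\|w\|_{\ell^{q'}}\le\|w\|_{\ell^1}\le C\tau^{-b/(a+b)}$, which is the first line of \eqref{eq:main}. If $a=0$, there are at most $C\log(2+\tau)$ indices with $-1\le j\le J$. Each has $w_j=\tau^{-1}$, and the remaining $w_j$ add up to at most $C\tau^{-1}$. Hence $\|w\|_{\ell^{q'}}\le C\tau^{-1}(\log(2+\tau))^{1/q'}$, which is the second line.
\end{proof}

\begin{rmk}
For $q=1$ and $s\ge\max\{\sigma,n/p\}$, the constant can be taken independent of $s$, as stated in \cite{TZZ}. Indeed, $w_j\le\tau^{-1}$ for $j\ge0$, so only the block $j=-1$ needs attention. Its constant term does not contribute to $E_Tf$. Its other frequencies have $|k|=1$, and for these $|\widehat f(k)|\le\|\Delta_0f\|_p/(1-\chi(1))$. The constant thus depends only on $n$, $\sigma$ and the fixed cutoff $\chi$. Moreover, $n\le\sigma+1$ by Dirichlet's theorem.
\end{rmk}

\subsection{Proof of Corollary \ref{cor:better}: A better exponent}\label{sub:better}

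We have $\|E_TV\|_1\le2\|V\|_1\le2^{n+1}$. Together with \eqref{eq:EV}, this gives $\|E_TV\|_{p'}\le C(R^\sigma/\tau)^{1/p}$. Hence $R^{n/p}$ may be replaced by $(R^\sigma/\tau)^{1/p}$ in Lemma \ref{lem:block}. With $J$ now defined by $2^{J\sigma}=\tau$, estimate \eqref{eq:sum} holds with
\[
 w_j=\tau^{-s/\sigma}\min\big\{2^{(\sigma-s)(j-J)},\,2^{-(s-\sigma/p)(j-J)}\big\}.
\]
Since $\sigma/p<s<\sigma$, we obtain $\|w\|_{\ell^1}\le C\tau^{-s/\sigma}$. \qed

\subsection{Proof of Corollary \ref{cor:discrete}: Discrete Birkhoff averages}\label{sub:discrete}

Like $E_T$, the operator $\widetilde E_N$ is convolution with a measure of total variation at most $2$. So only Lemma \ref{lem:positive} has to be proved again. Let $Q\ge0$ have mean $m$, and suppose that $\operatorname{dist}(k\cdot\omega,\Z)\ge\delta$ for every nonzero $k$ in its spectrum. We may assume $\delta\le1$, because $\gamma\le\frac12$. Put
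\[
 u(x)=\sum_{k\ne0}\frac{\widehat Q(k)}{e^{2\pi ik\cdot\omega}-1}\,e^{2\pi ik\cdot x},
 \qquad G(\ell)=m\ell+u(x+\ell\omega)-u(x),\quad \ell\in\Z .
\]
Then $G(0)=0$ and $G(\ell+1)-G(\ell)=Q(x+\ell\omega)\ge0$. For $g(t)=t\psi(t)$ or $g(t)=t^2\psi(t)$, Poisson summation gives
\[
 \delta\sum_{\ell\in\Z}g(\delta\ell)\,e^{2\pi i\lambda\ell}=\sum_{\nu\in\Z}\widehat g\Big(\frac{\nu-\lambda}\delta\Big).
\]
The right side equals $\int_\R g$ if $\lambda=0$, and vanishes if $\operatorname{dist}(\lambda,\Z)\ge\delta$. Therefore
\[
 \delta\sum_{\ell\in\Z}\delta\ell\,\psi(\delta\ell)\,G(\pm\ell)=\pm\frac{c_0m}\delta-u(x).
\]
The left side is nonnegative for the upper sign and nonpositive for the lower sign. Thus $|u|\le c_0m/\delta$, and $|\widetilde E_NQ(x)|=|u(x+N\omega)-u(x)|/N\le2c_0m/(\delta N)$. \qed

\end{document}
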